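\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remarks}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Vect}{Vect}
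\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Hbb}{\mathbb{H}}
\newcommand{\Hr}{\mathrm{H}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\Qbar}{\bar{\mathbb{Q}}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Ascr}{\mathscr{A}}
\newcommand{\Cscr}{\mathscr{C}}
\newcommand{\Escr}{\mathscr{E}}
\newcommand{\Tscr}{\mathscr{T}}
\newcommand{\Vscr}{\mathscr{V}}
\newcommand{\Xscr}{\mathscr{X}}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\title{Mayer--Vietoris sequences for complexes of tori\\ beyond nine terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a factorization inverse system of fields over which vector spaces can be patched. Nguyen Manh Linh attached to it a nine-term Mayer--Vietoris sequence for every two-term complex of tori, and noted that this sequence continues when Galois cohomology is globally dominated. We determine what happens without that hypothesis. For the systems arising from semiglobal fields, there is a long exact sequence for every bounded below complex of commutative linear algebraic groups, in any characteristic and any residue characteristic. For an arbitrary system, two further terms can be added once the ninth is replaced by an explicit subgroup. This is optimal: already for the multiplicative group, we construct systems for which the later terms fail to be exact in every degree. We also construct a system with real closed limit whose other fields are not formally real. As an application, we obtain a nine-term sequence for crossed modules with smooth kernel.
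\end{abstract}

{\em Keywords.} Galois cohomology, patching, semiglobal fields, Tannakian categories.

{\em 2020 Mathematics subject classifications (MSC).} 11E72, 12G05, 14F20.

\tableofcontents

\section{Introduction}

\subsection{Patching and Galois cohomology}

Field patching, introduced by Harbater and Hartmann \cite{HH10}, describes objects over a field in terms of compatible objects over finitely many overfields. It is a major source of local--global principles over {\em semiglobal fields}, the function fields of curves over complete discretely valued fields \cite{HHK09,HHK14,HHK15}. Many of these principles are read off from a Mayer--Vietoris sequence.

We use the framework of \cite[\S2]{HHK15}. Let $(\Vscr,\Escr)$ be a finite connected graph without loops, and name the two ends of each edge $e$ as $l(e)$ and $r(e)$. A {\em factorization inverse system} $\Fcal$ consists of fields $F_i$ ($i\in\Vscr$) and $F_e$ ($e\in\Escr$), with inclusions of $F_{l(e)}$ and $F_{r(e)}$ in $F_e$. Put $F_\Vscr:=\prod_i F_i$ and $F_\Escr:=\prod_e F_e$. The {\em limit} of $\Fcal$ is the field $F$ on which the two maps $l,r:F_\Vscr\to F_\Escr$ agree. We call $\Fcal$ a {\em patching system} if finite-dimensional vector spaces can be patched over it. Equivalently, for all $n$, every element of $\GL_n(F_\Escr)$ has the form $r(g)^{-1}l(g)$ with $g\in\GL_n(F_\Vscr)$ \cite[Proposition 2.2]{HHK15}. Torsors under any linear algebraic $F$-group $G$ can then be patched, and one has an exact sequence
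\begin{equation}\label{eq:six}
1\to G(F)\to G(F_\Vscr)\to G(F_\Escr)\to\Hr^1(F,G)\to\Hr^1(F_\Vscr,G)\rightrightarrows\Hr^1(F_\Escr,G)
\end{equation}
of pointed sets \cite[Theorems 2.3 and 2.4]{HHK15}.

For a commutative linear algebraic group, or a complex $\Ascr$ of such groups, one would like a long exact sequence
\begin{equation}\label{eq:long}
\cdots\to\Hbb^n(F,\Ascr)\to\Hbb^n(F_\Vscr,\Ascr)\xrightarrow{\rho^n}\Hbb^n(F_\Escr,\Ascr)\xrightarrow{\delta}\Hbb^{n+1}(F,\Ascr)\to\cdots,
\end{equation}
where $\rho^n$ is the difference of the maps induced by $l$ and $r$. For a single group $A$, Harbater, Hartmann and Krashen \cite[Theorem 2.5.1]{HHK14} constructed it under the hypothesis of {\em global domination}, which asks that $\Hr^n(F_\xi\bar F,A)=0$ for all $n>0$ and $\xi\in\Vscr\sqcup\Escr$. Over a semiglobal field, they verified this hypothesis when the residue characteristic is zero, and when $A$ is finite of order prime to the residue characteristic \cite[Theorems 3.1.2 and 3.1.3]{HHK14}. The same restriction appears in the later works \cite{Haa17} and \cite[Theorem 3.7]{Har21}. It excludes, for instance, all nontrivial tori over function fields of $p$-adic curves.

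Without global domination, the best result known to us is due to Nguyen Manh Linh \cite[Theorem 3.2.1]{Lin25}. For any patching system and any complex of tori $[T_1\to T_2]$ in degrees $-1$ and $0$, he established the first nine terms of \eqref{eq:long}, that is, those with $n\le1$. He also noted that the sequence continues under global domination \cite[Remarks 3.2.4]{Lin25}. This leaves the question of whether \eqref{eq:long} always exists. We show that the answer is yes over all semiglobal fields, and no for general patching systems.

\subsection{Organization of the manuscript}

In Section \ref{sec:general}, we express the problem in terms of comparison maps $c^n:\Hbb^n(F,\Ascr)\to\Hbb^n(\Fcal,\Ascr)$, whose bijectivity yields \eqref{eq:long}. For any patching system and any complex $\Ascr$ of commutative linear algebraic groups in degrees $\ge a$, we prove that $c^n$ is bijective for $n\le a+2$ and injective for $n=a+3$ (Theorem \ref{thm:general}). For two-term complexes, this extends the nine-term sequence to an eleven-term one, and so describes one more Tate--Shafarevich group. We also give a necessary and sufficient condition for all the $c^n$ to be bijective (Corollary \ref{coro:criterion}).

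In Section \ref{sec:semiglobal}, we prove that the systems attached to semiglobal fields always satisfy this condition. Thus {\em the long exact sequence \eqref{eq:long} holds over every semiglobal field, for every $\Ascr$} (Theorem \ref{thm:semiglobal}). The proof replaces global domination by base change theorems of Gabber and Fujiwara.

In Section \ref{sec:counter}, we show that Theorem \ref{thm:general} is optimal (Theorem \ref{thm:counter}). When $F$ is algebraically closed, \eqref{eq:long} for $\Gm$ would say that $\rho^n$ is bijective for all $n\ge1$, and the nine-term sequence gives this up to the injectivity of $\rho^2$. We construct patching systems with limit $\Qbar$ for which {\em $\rho^n$ is not surjective for any $n\ge2$}, and others for which {\em $\rho^n$ is not injective for any $n\ge3$}. A third system has real closed limit, although $-1$ is a sum of four squares in each $F_i$. The construction starts from a system over which patching fails, passes to the function fields of the torsors given by its Tannakian category of patching problems, and iterates. Tannakian methods were applied to patching, for a different purpose, by Haase, Krashen and Lieblich \cite{HKL20}. The iteration is modelled on the Picard--Vessiot closure \cite{Mag02} and on Merkurjev's towers of function fields \cite{Mer91}.

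Section \ref{sec:applications} contains applications. The main one is a nine-term sequence for nonabelian crossed modules with smooth kernel, together with patching for nonabelian $\Hr^2$ (Theorem \ref{thm:nonabelian}).

\subsection{Notations and conventions}

{\bf Fields.} We write $\bar L$ for a separable closure of a field $L$, and $\Gal_L$ for its absolute Galois group. Weil restriction is denoted by $\R_{E/F}$.

{\bf Algebraic groups.} A linear algebraic group is smooth and affine, and $\hat G$ is the module of geometric characters of $G$. A {\em complex of $F$-groups} is a bounded below complex of commutative linear algebraic $F$-groups. A single group is placed in degree $0$, and a two-term complex in degrees $-1$ and $0$.

{\bf Cohomology.} Cohomology is \'etale, hence Galois cohomology over a field. Big \'etale sites consist of schemes of suitably bounded cardinality. The kernel of $\Hbb^n(F,\Ascr)\to\Hbb^n(F_\Vscr,\Ascr)$ is denoted by $\Sha^n(F,\Ascr)$. We use the norm residue theorem \cite{Voe11}: $K_n^M(L)/m\cong\Hr^n(L,\mu_m^{\otimes n})$ whenever $m$ is invertible in $L$.

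\section{General patching systems}\label{sec:general}

\subsection{The comparison map}

Let $\Fcal$ be a factorization inverse system with limit $F$, and $\Ascr$ a complex of $F$-groups. Choose a bounded below injective resolution $I$ of $\Ascr$ on the big \'etale site of $F$. Let $\Hbb^n(\Fcal,\Ascr)$ be the cohomology of the total complex of $I(F_\Vscr)\xrightarrow{l-r}I(F_\Escr)$, so that there is a long exact sequence
\begin{equation}\label{eq:formal}
\cdots\to\Hbb^n(\Fcal,\Ascr)\to\Hbb^n(F_\Vscr,\Ascr)\xrightarrow{\rho^n}\Hbb^n(F_\Escr,\Ascr)\xrightarrow{\partial}\Hbb^{n+1}(\Fcal,\Ascr)\to\cdots.
\end{equation}
The complex $I(F)$ maps to this total complex. Writing $D^n(\Fcal,\Ascr)$ for the cohomology of the cone, we get a second exact sequence
\begin{equation}\label{eq:defect}
\cdots\to D^{n-1}(\Fcal,\Ascr)\to\Hbb^n(F,\Ascr)\xrightarrow{c^n}\Hbb^n(\Fcal,\Ascr)\to D^n(\Fcal,\Ascr)\to\cdots.
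\end{equation}
Both are functorial in $\Fcal$ and $\Ascr$. If all the $c^n$ are bijective, then \eqref{eq:formal} is the desired sequence \eqref{eq:long}.

For a finite separable extension $E/F$, the factors of $E\otimes_FF_\Vscr$ and $E\otimes_FF_\Escr$ form a system $\Fcal_E$ with limit $E$. It is a patching system if $\Fcal$ is one, by \eqref{eq:six} for $\R_{E/F}\GL_n$ \cite[Lemma 3.1.2]{Lin25}. Shapiro's lemma gives $D^n(\Fcal_E,\Ascr)=D^n(\Fcal,\R_{E/F}\Ascr_E)$. Following the strategy of \cite{HHK14}, we pass to $\bar F$ and put
\[
\bar D^n(\Ascr):=\varinjlim_{E\subseteq\bar F}D^n(\Fcal_E,\Ascr).
\]
If $E/F$ is Galois, then for any $F$-algebra $R$ the terms of $I(E\otimes_FR)$ are acyclic $\Gal(E/F)$-modules, and their invariants form the complex $I(R)$. In the limit, we get a Hochschild--Serre spectral sequence
\begin{equation}\label{eq:HS}
\Hr^p(F,\bar D^q(\Ascr))\Longrightarrow D^{p+q}(\Fcal,\Ascr).
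\end{equation}
A short exact sequence of commutative linear algebraic groups over $\bar F$ is defined over some $E$, and is exact for the \'etale topology because its kernel is smooth. It therefore gives a long exact sequence of the groups $\bar D^q$. Finally, for a single group $A$ and $q\ge1$, we have $\varinjlim_E\Hr^q(E,A)=0$, whence
\begin{equation}\label{eq:Dbar}
\bar D^q(A)=\varinjlim_E\Hbb^q(\Fcal_E,A)\qquad(q\ge1).
\end{equation}

\begin{lemm}\label{lemm:devissage}
Let $\Fcal$ be a patching system.
\begin{enumerate}
\item One has $\bar D^q(\Gm)=0$ for $q\le2$.
\item Suppose that $\bar D^q(\Gm)=0$ for all $q\le d$. If $\Ascr$ is a complex of $F$-groups in degrees $\ge a$, then $\bar D^q(\Ascr)=0$ for all $q\le a+d$.
\end{enumerate}
\end{lemm}
\begin{proof}
1. By \eqref{eq:six} and Hilbert's Theorem 90, we have $\Hbb^0(\Fcal_E,\Gm)=E^\times$ and $\Hbb^1(\Fcal_E,\Gm)=0$, while $\Hbb^2(\Fcal_E,\Gm)$ is the group of families of Brauer classes over the vertex fields of $\Fcal_E$ that agree over the edge fields. Represent such a family by algebras of a common degree $m$. They are isomorphic over the edge fields, so the family comes from $\Br(E)$ by \eqref{eq:six} for $\PGL_m$. It therefore vanishes after enlarging $E$. We conclude by \eqref{eq:defect} and \eqref{eq:Dbar}.

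2. Filtering $\Ascr$ by its terms, we may assume that it is a single group $A$ and that $a=0$. Then $A$ is an extension of a unipotent group $U$ by a group $M$ of multiplicative type, and the extension splits over an algebraic closure \cite[IV, \S3, 1.1]{DG70}. In particular, $M$ and $U$ are smooth. Over $\bar F$, the group $M$ is a product of copies of $\Gm$ and of groups $\mu_m$ with $m$ invertible in $F$. The Kummer sequence gives $\bar D^q(M)=0$ for $q\le d$.

We claim that $\bar D^q(U)=0$ for all $q$. For $U=\Ga$, this follows from \eqref{eq:six} and the vanishing of the higher cohomology of $\Ga$ over fields. The claim follows for split $U$, which settles characteristic zero. In positive characteristic, $U$ embeds over some finite extension $F'/F$ into a product $W'$ of truncated Witt groups \cite[V, \S1, 2.5]{DG70}. Hence $U$ embeds into the split commutative unipotent group $W:=\R_{F'/F}W'$. The quotient $W/U$ is also split, and the claim follows.
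\end{proof}

\subsection{The eleven-term exact sequence}

Call a class in $\Hbb^n(F_\Escr,\Ascr)$ {\em potentially decomposable} if, for some finite separable $E/F$, its restriction to $E\otimes_FF_\Escr$ lies in the image of the map $\rho^n$ of $\Fcal_E$. These classes form a subgroup $\Hbb^n(F_\Escr,\Ascr)_{\rm pd}$.

\begin{thm}\label{thm:general}
Let $\Fcal$ be a patching system with limit $F$, and $\Ascr$ a complex of $F$-groups in degrees $\ge a$. Then $c^n$ is bijective for $n\le a+2$ and injective for $n=a+3$. If $\Ascr$ is a two-term complex, there is a functorial exact sequence
\begin{align*}
0&\to\Hbb^{-1}(F,\Ascr)\to\Hbb^{-1}(F_\Vscr,\Ascr)\to\Hbb^{-1}(F_\Escr,\Ascr)\\
&\to\Hbb^{0}(F,\Ascr)\to\Hbb^{0}(F_\Vscr,\Ascr)\to\Hbb^{0}(F_\Escr,\Ascr)\\
&\to\Hbb^{1}(F,\Ascr)\to\Hbb^{1}(F_\Vscr,\Ascr)\to\Hbb^{1}(F_\Escr,\Ascr)_{\rm pd}\\
&\to\Hbb^{2}(F,\Ascr)\to\Hbb^{2}(F_\Vscr,\Ascr).
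\end{align*}
\end{thm}
\begin{proof}
By Lemma \ref{lemm:devissage} and \eqref{eq:HS}, we have $D^n(\Fcal,\Ascr)=0$ for $n\le a+2$, and $D^{a+3}(\Fcal,\Ascr)$ injects into $\bar D^{a+3}(\Ascr)$. The first assertion follows from \eqref{eq:defect}.

Now let $\Ascr$ have two terms, so that $a=-1$. We claim that $x\in\Hbb^2(\Fcal,\Ascr)$ lies in the image of $c^2$ if and only if it vanishes in $\Hbb^2(\Fcal_E,\Ascr)$ for some $E$. The condition is necessary since $\Hbb^2(\bar F,\Ascr)=0$. Conversely, it implies that $x$ maps to zero in $\bar D^2(\Ascr)$, hence in $D^2(\Fcal,\Ascr)$. By the claim, $\Hbb^1(F_\Escr,\Ascr)_{\rm pd}$ is the preimage under $\partial$ of the image of $c^2$. On this subgroup, we define $\delta:=(c^2)^{-1}\circ\partial$. Exactness follows from \eqref{eq:formal}.
\end{proof}

\begin{coro}\label{coro:criterion}
For a patching system $\Fcal$, the following are equivalent.
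\begin{enumerate}
\item All the $c^n$ are bijective for every complex of $F$-groups.
\item All the $c^n$ are bijective for every torus $\R_{E/F}\Gm$, with $E/F$ finite separable.
\item The map $\bar\rho^n:\Hr^n(\bar F\otimes_FF_\Vscr,\Gm)\to\Hr^n(\bar F\otimes_FF_\Escr,\Gm)$ is bijective for all $n\ge2$.
\end{enumerate}
\end{coro}
\begin{proof}
By \eqref{eq:formal}, \eqref{eq:Dbar} and Lemma \ref{lemm:devissage}(1), condition 3 means that $\bar D^q(\Gm)=0$ for all $q$. It follows from 2 by Shapiro's lemma. It implies 1 by Lemma \ref{lemm:devissage}(2) and \eqref{eq:HS}.
\end{proof}

Global domination for $\Gm$ is the special case of condition 3 in which both sides vanish.

\section{Semiglobal fields}\label{sec:semiglobal}

Let $\Ocal$ be a complete discrete valuation ring with uniformizer $t$ and residue field $\kappa$. Let $\Xscr$ be a normal integral flat projective $\Ocal$-curve, with function field $F$ and reduced closed fibre $Y$. Fix a nonempty finite set $\Pcal$ of closed points of $Y$ that includes the points where distinct components meet, and let $\Ucal$ be the set of components of $Y\setminus\Pcal$. We use the following rings.
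\begin{itemize}
\item For $P\in\Pcal$, the completion $\hat R_P$ of the local ring $R_P:=\Ocal_{\Xscr,P}$.
\item For $U\in\Ucal$, the $t$-adic completion $\hat R_U$ of $R_U:=\bigcap_{x\in U}\Ocal_{\Xscr,x}$.
\item For each {\em branch} $\wp$ at $P\in\Pcal$, that is, each height one prime of $\hat R_P$ containing $t$, the completed localization $\hat R_\wp$ of $\hat R_P$ at $\wp$. The set of branches is denoted by $\Bcal$.
\end{itemize}
These are normal domains. Their fraction fields $F_P$, $F_U$, $F_\wp$ form a patching system $\Fcal$ with limit $F$, vertex set $\Pcal\sqcup\Ucal$ and edge set $\Bcal$ \cite[Theorem 3.1.1]{HHK14}. We write $\hat R_\Pcal:=\prod_P\hat R_P$, $F_\Pcal:=\prod_PF_P$, and likewise for $\Ucal$ and $\Bcal$.

There is a finite morphism $\Xscr\to\mathbb P^1_\Ocal$ for which $\Pcal$ is the preimage of the point at infinity of the closed fibre \cite[Proposition 3.3]{HHK15}. Let $\Spec A$ be the preimage of $\mathbb A^1_\Ocal$, and $J\subset A$ the ideal of $U$. Then $R_U=(1+J)^{-1}A$. In particular, $t$ lies in the Jacobson radical of $R_U$, and its zero set in $\Spec R_U$ is $U$.

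\subsection{The case of finite coefficients}

We need three facts. In the first two, $N$ is a bounded below complex of torsion \'etale sheaves, and the same letter denotes its pullbacks. The torsion need not be prime to the residue characteristics.
\begin{itemize}
\item[(B1)] Restriction is an isomorphism $\R\Gamma(\Xscr,N)\cong\R\Gamma(Y,N)$, by proper base change. Likewise, $\R\Gamma(A,N)\cong\R\Gamma(A/J,N)$ for any henselian pair $(A,J)$, by Gabber's theorem \cite{Gab94}.
\item[(B2)] If $A$ is noetherian with $J$-adic completion $\hat A$, then $\R\Gamma_{V(J)}(A,N)\cong\R\Gamma_{V(J)}(\hat A,N)$. By \'etale excision, one may assume $(A,J)$ henselian. The statement then follows from (B1) and the Fujiwara--Gabber theorem, which says that the complements of $V(J)$ in $\Spec A$ and $\Spec\hat A$ have the same cohomology (\cite{Fuj95}, \cite[Corollary 1.18]{BM21}).
\item[(B3)] Let $S'\to S$ be a dominant morphism of normal integral noetherian schemes, with generic points included by $j'$ and $j$. Let $M$ be a finite Galois module over the function field of $S$. The map $(\R j_*M)|_{S'}\to\R j'_*M$ is an isomorphism at the generic point. It is also one at any point $s'$ of codimension one that lies over a point $s$ with $\hat\Ocal_{S,s}\xrightarrow{\cong}\hat\Ocal_{S',s'}$. Indeed, both stalks are then the cohomology of the same inertia group.
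\end{itemize}

\begin{prop}\label{prop:finite}
For any finite \'etale commutative $F$-group $M$, one has $D^n(\Fcal,M)=0$ for all $n$.
\end{prop}
\begin{proof}
Let $j:\Spec F\to\Xscr$ be the generic point and $N:=\R j_*M$. For an $\Xscr$-scheme $S$, put $\Phi(S):=\R\Gamma(S,N)$, computed from one injective resolution on the big \'etale site of $\Xscr$. We write rings in place of their spectra. For an overfield $L$ of $F$, we have $\Phi(L)=\R\Gamma(L,M)$.

Denote a commutative square of $\Xscr$-schemes $S_0\to S_1\to S$, $S_0\to S_2\to S$ by $(S;S_1,S_2;S_0)$. Call it {\em exact} if the total complex of $\Phi(S)\to\Phi(S_1)\oplus\Phi(S_2)\to\Phi(S_0)$ is acyclic. We must show that $(F;F_\Ucal,F_\Pcal;F_\Bcal)$ is exact.

{\em Step 1: the square $(\Xscr;\hat R_\Ucal,\hat R_\Pcal;\hat R_\Bcal)$ is exact.} By (B1), we may replace each corner by its reduced closed fibre. We obtain the square formed by $Y$, by $Y\setminus\Pcal$, by the schemes $\Spec\hat\Ocal_{Y,P}$, and by their punctured spectra. It is exact by (B2) for the rings $\Ocal_{Y,P}$.

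{\em Step 2: two properties of the completions.} Let $(A,J)$ be either $(R_U,tR_U)$, or $R_P$ with its maximal ideal. Both $\Spec A$ and $\Spec A\setminus V(J)$ are limits of open subschemes of $\Xscr$ containing the generic point, so $\Phi$ takes the value $\R\Gamma(F,M)$ on both. Hence $\R\Gamma_{V(J)}(A,N)=0$, and (B2) gives
\begin{equation}\label{eq:puncture}
\Phi(\hat A)\cong\Phi(S_A),\qquad\text{where }S_A:=\Spec\hat A\setminus V(J).
\end{equation}
The scheme $S_A$ is normal of dimension one.

Let $\mathfrak q$ be a closed point of $S_A$ with $t\notin\mathfrak q$, and put $\mathfrak p:=\mathfrak q\cap A$. The ring $\hat A/\mathfrak q$ is $t$-adically complete. Its reduction modulo $t$ is artinian with residue fields finite over $\kappa$. Hence $\hat A/\mathfrak q$ is finite over $\Ocal$, and so is its subring $A/\mathfrak p$. Thus $\mathfrak p$ has height one and $A/\mathfrak p$ is a complete local ring, which gives $\hat A/\mathfrak p\hat A=A/\mathfrak p$. So $\mathfrak p\hat A$ is a nonzero prime contained in $\mathfrak q$, and equals $\mathfrak q$. It follows that $A_{\mathfrak p}$ and $\hat A_{\mathfrak q}$ have the same completion.

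Let $j_A$ be the generic point of $S_A$. By (B3), the cone $C_A$ of $N|_{S_A}\to\R j_{A*}M$ is supported on the locus $t=0$.

{\em Step 3: conclusion.} For $A=R_U$, that locus is empty. Hence $\Phi(\hat R_U)\cong\Phi(F_U)$ by \eqref{eq:puncture}.

For $A=R_P$, it consists of the finitely many branches $\wp$ at $P$, so that
\[
\R\Gamma(S_A,C_A)\cong\prod_\wp\R\Gamma(\hat R_\wp,C_A).
\]
The left side is the cone of $\Phi(\hat R_P)\to\Phi(F_P)$, by \eqref{eq:puncture}. The factor indexed by $\wp$ on the right is the cone of $\Phi(\hat R_\wp)\to\Phi(F_\wp)$, by (B3) for $\Spec\hat R_\wp\to S_A$. Thus $(\hat R_\Pcal;\hat R_\Bcal,F_\Pcal;F_\Bcal)$ is exact.

Juxtaposing this square with that of Step 1, we find that $(\Xscr;\hat R_\Ucal,F_\Pcal;F_\Bcal)$ is exact. The proposition follows, since $\Phi(\Xscr)\cong\Phi(F)$ and $\Phi(\hat R_\Ucal)\cong\Phi(F_\Ucal)$.
\end{proof}

\subsection{The long exact sequence}

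\begin{thm}\label{thm:semiglobal}
Let $\Fcal$ be the system attached to $(\Xscr,\Pcal)$, with no assumption on the characteristics of $F$ and $\kappa$. For every complex of $F$-groups $\Ascr$, all the maps $c^n$ are bijective. Hence there is a functorial long exact sequence
\[
\cdots\to\Hbb^n(F,\Ascr)\to\prod_{\xi\in\Pcal\sqcup\Ucal}\Hbb^n(F_\xi,\Ascr)\to\prod_{\wp\in\Bcal}\Hbb^n(F_\wp,\Ascr)\to\Hbb^{n+1}(F,\Ascr)\to\cdots.
\]
\end{thm}
\begin{proof}
By Lemma \ref{lemm:devissage} and \eqref{eq:HS}, it suffices to prove that $\bar D^q(\Gm)=0$ for $q\ge3$. By \eqref{eq:Dbar}, this group is an extension of $\Ker\bar\rho^q$ by $\Coker\bar\rho^{q-1}$, so it is torsion. Let $m$ be invertible in $F$. Proposition \ref{prop:finite} for the groups $\R_{E/F}\mu_m$ shows that $\bar D^n(\mu_m)=0$ for all $n$. Hence $m$ acts bijectively on $\bar D^q(\Gm)$. This finishes the proof if $F$ has characteristic zero.

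If $F$ has characteristic $p>0$, then $\bar D^q(\Gm)$ is $p$-primary. A field $L$ of characteristic $p$ has $p$-cohomological dimension at most $1$ \cite[II, \S2.2]{Ser94}. Hence $\Hr^q(L,\Gm)$ has no $p$-torsion for $q\ge3$, and the $p$-primary part $\Br(L)\{p\}$ is divisible. It remains to see that $\bar\rho^2$ is surjective on $p$-primary parts.

For $E/F$ finite separable and $P\in\Pcal$, the product of the $E\otimes_FF_\wp$ over the branches at $P$ is a product of completions of the factors of $E\otimes_FF_P$ at distinct discrete valuations. So it suffices to show that
\[
\Br(L)\{p\}\to\prod_{j=1}^s\Br(L_j)\{p\}
\]
is surjective whenever $L_1,\dots,L_s$ are the completions of $L$ at distinct discrete valuations. The image is divisible, hence a direct summand. We therefore only need it to contain the $p$-torsion, which is generated by the cyclic algebras $[a,b)$ over the various $L_j$ \cite[Theorem 9.1.4]{GS06}.

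Take such an algebra, say over $L_1$. By weak approximation, choose $a'\in L$ such that $a'-a$ has positive valuation in $L_1$, and $a'$ has positive valuation in the other $L_j$. The norms from the \'etale algebra $L_1[x]/(x^p-x-a)$ form an open subgroup of $L_1^\times$, so we can choose $b'\in L^\times$ such that $b'/b$ is such a norm. Elements of positive valuation have the form $x^p-x$ by Hensel's lemma. Thus $[a',b')$ maps to $([a,b),0,\dots,0)$.
\end{proof}

\section{Counterexamples}\label{sec:counter}

\subsection{Statement}

In this section, all systems have two vertices and one edge. They are written $\Fcal=(F_1\subseteq F_0\supseteq F_2)$, so that $F=F_1\cap F_2$ and
\[
\rho^n:\Hr^n(F_1,A)\times\Hr^n(F_2,A)\to\Hr^n(F_0,A),\qquad(\beta_1,\beta_2)\mapsto\beta_1|_{F_0}-\beta_2|_{F_0}.
\]

\begin{thm}\label{thm:counter}
Each of the following is satisfied by some patching system.
\begin{enumerate}
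\item The limit is $\Qbar$. The map $\rho^2$ is not surjective for $A=\mu_m$, for any $m\ge2$. The map $\rho^n$ is not surjective for any $n\ge2$, if $A=\Gm$ or $A=\mu_\ell$ with $\ell\ge7$ prime.
\item The limit is $\Qbar$. The map $\rho^n$ is not injective for any $n\ge3$, if $A=\Gm$ or $A=\mu_\ell$ with $\ell\ge7$ prime.
\item The limit is $F=\Qbar\cap\mathbb R$, and $-1$ is a sum of four squares in $F_1$ and in $F_2$. One has $\Sha^n(F,\mu_2)=\Hr^n(F,\mu_2)=\Zbb/2$ for all $n\ge3$, and $c^n$ vanishes on this group for all $n\ge4$.
\end{enumerate}
\end{thm}

\begin{remk}
Over $\Qbar$, a complex of tori $\Tscr=[T_1\to T_2]$ with nontrivial kernel has a direct summand quasi-isomorphic to $\Gm[1]$ or to $\mu_m[1]$ with $m\ge2$, by the Smith normal form. For the first system, the last arrow of the nine-term sequence of $\Tscr$ is therefore not surjective, although $\Hbb^2(F,\Tscr)=0$. So no choice of connecting map extends that sequence, and the subgroup $\Hbb^1(F_\Escr,\Tscr)_{\rm pd}$ is needed in Theorem \ref{thm:general}. By the second system, a twelfth term cannot be added there.

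For a single group, the first and third systems show that $c^3$ need not be surjective and that $c^4$ need not be injective. Both bounds in Theorem \ref{thm:general} are thus optimal.

For the third system, the form $\langle1,1,1,1,1\rangle$ is isotropic over $F_1$ and $F_2$ but not over $F$. Hence the local--global principles of \cite{HHK09} for quadratic forms, and of \cite{HHK14} for $\Hr^n(-,\mu_m^{\otimes(n-1)})$ with $n\ge3$, are not formal consequences of patching.

We make no claim about $\rho^n$ for $A=\mu_\ell$ when $\ell\le5$ and $n\ge3$.
\end{remk}

For the rest of the section, $k$ is either $\Qbar$ or $\Qbar\cap\mathbb R$. We call the latter the {\em real case}, and write $\sigma$ for complex conjugation. Given a prime $\ell$ and a field $L\supseteq\bar k$, we put $h^n(L):=\Hr^n(L,\Zbb/\ell)$ and identify $\mu_\ell$ with $\Zbb/\ell$. The class of $u\in L^\times$ in $h^1(L)$ is denoted by $(u)$. Note that $(u)\cup(u)=(u)\cup(-1)=0$.

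\subsection{Two lemmas on algebraic groups}

For a connected linear algebraic group $G$ over $k$ or $\bar k$, let $G^{\rm red}$ be its quotient by the unipotent radical. Let $G^{\rm ss}$ be the derived group of $G^{\rm red}$, and put $G^{\rm tor}:=G^{\rm red}/G^{\rm ss}$. We say that $G$ is {\em good} if it is connected and $G^{\rm ss}$ is simply connected.

Let $G$ be a good $\bar k$-group, and $P$ a $G$-torsor over a field $L\supseteq\bar k$. For $\chi\in\hat G$, a {\em $\chi$-unit} is an invertible function $u$ on $P$ such that $u(pg)=u(p)\chi(g)$. It exists by Hilbert's Theorem 90, and is unique up to $L^\times$. Every invertible function on $P$ is a $\chi$-unit for some $\chi$, and $\Pic P=0$ \cite[\S6]{San81}.

For a smooth integral $L$-variety $X$, let $A^n(X)\subseteq h^n(L(X))$ be the group of classes whose residues along all prime divisors of $X$ vanish. It is contravariant for arbitrary morphisms of smooth varieties and invariant under $X\mapsto X\times\mathbb A^1$. Moreover, $A^n(X\times\Gm)=A^n(X)\oplus A^{n-1}(X)\cup(x)$, where $x$ is the coordinate on $\Gm$ (see \cite{Ros96}).

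\begin{lemm}\label{lemm:unramified}
Let $G$ and $P$ be as above. Let $\chi_1,\dots,\chi_s$ be a basis of $\hat G$, and let $u_j$ be a $\chi_j$-unit. If $n\le2$ or $\ell\ge7$, then the map
\[
\bigoplus_{d=0}^n h^{n-d}(L)\otimes{\textstyle\bigwedge^d}(\hat G/\ell)\to A^n(P),\qquad b\otimes\chi_{j_1}\wedge\dots\wedge\chi_{j_d}\mapsto b\cup(u_{j_1})\cup\dots\cup(u_{j_d}),
\]
is bijective. In particular, $h^n(L)\to h^n(L(P))$ is injective.
\end{lemm}
\begin{proof}
First assume $s=0$, so that $G$ is the semidirect product of a unipotent group and a split simply connected semisimple group. We must show that $h^n(L)=A^n(P)$.

Let $n\le2$. The space $G(\mathbb C)$ is $2$-connected, so $\Hr^q(P_{\bar L},\Zbb/\ell)=0$ for $q=1,2$. Hence $h^n(L)=\Hr^n(P,\Zbb/\ell)$. The latter group is $A^n(P)$, by purity and because $\Pic P=0$.

Let $\ell\ge7$, and suppose first that $P=G_L$. The generic point $\gamma\in G(L(G))$ is a product of unipotent elements, because a split simply connected group is generated by its root subgroups over any field. So there is a morphism $\mathbb A^1_{L(G)}\to G$ joining $1$ to $\gamma$. By homotopy invariance, each class in $A^n(G_L)$ equals the constant given by its value at $1$. Thus $A^n(G_L)=h^n(L)$.

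In general, $P$ has a point over some finite extension $L'/L$ of degree prime to $\ell$. This is Grothendieck's theorem on the torsion index, together with the fact that the torsion primes of a simply connected group lie in $\{2,3,5\}$ (\cite{Gro58}, \cite[\S2]{Ser95}). By restriction and corestriction, the map $h^n(L)\to A^n(P)$ is a direct summand of the bijection $h^n(L')\to A^n(P_{L'})$, so it is bijective.

For arbitrary $s$, the morphism $\pi=(u_1,\dots,u_s):P\to S:=\mathbb G_{m,L}^s$ is a torsor under the kernel of $G\to G^{\rm tor}$, a good group without nontrivial characters. By the first case, applied to the generic fibre, any $\beta\in A^n(P)$ comes from a unique $\beta'\in h^n(L(S))$. If $Z$ is a prime divisor of $S$, then $\pi^*Z$ is a prime divisor of $P$, and $h^{n-1}(L(Z))\to h^{n-1}(L(\pi^{-1}Z))$ is injective, again by the first case. So $\beta'$ has no residue along $Z$. Therefore $A^n(P)=A^n(S)$, which has the stated form.
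\end{proof}

\begin{lemm}\label{lemm:realgerbe}
In the real case, let $L/k$ be an extension over which the quaternion algebra $(-1,-1)$ is not split. Let $\mathcal G$ be an algebraic gerbe over $k$ whose geometric automorphism group is good. If $\mathcal G$ has an $L$-point, then it has a $k$-point.
\end{lemm}
\begin{proof}
Neutrality is unaffected by dividing by the unipotent radical \cite[Proposition 4.1]{Bor93}. We may then assume that the band of $\mathcal G$ comes from a reductive $k$-group $G$, with center $Z$ \cite[Proposition 3.1]{Bor93}. The class of $\mathcal G$ is the translate of the neutral class of $G$ by some $z\in\Hr^2(k,Z)$. It is neutral over a field $L'\supseteq k$ if and only if $z|_{L'}$ comes from $\Hr^1(L',G/Z)$ \cite[Proposition 2.3]{Bor93}. In particular, $z|_L$ comes from $\Hr^2(L,Z\cap G^{\rm ss})$, so $z$ maps to zero in $\Hr^2(L,G^{\rm tor})$.

Any $k$-torus is a product of copies of $\Gm$, of $\R_{\bar k/k}\Gm$ and of the norm one torus, and $\Hr^2(k,-)$ vanishes on the last two. The hypothesis on $L$ therefore shows that $z$ maps to zero in $\Hr^2(k,G^{\rm tor})$.

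Choose a maximal $k$-torus $T\subseteq G$ such that $T':=T\cap G^{\rm ss}$ is fundamental in $G^{\rm ss}$ over $\mathbb R$. This is possible because the $k$-points of the variety of maximal tori are dense in its real points. Since $G^{\rm ss}$ is simply connected, $\Hr^2(k,T')=\Hr^2(\mathbb R,T')=0$ \cite[Lemma 10.4]{Kot86}. As $T/T'=G^{\rm tor}$, the class $z$ maps to zero in $\Hr^2(k,T)$. It thus comes from $\Hr^1(k,T/Z)$, hence from $\Hr^1(k,G/Z)$.
\end{proof}

\subsection{Admissible triples and their torsors}

\begin{defn}
A {\em triple} over $k$ is a system $\Fcal=(F_1\subseteq F_0\supseteq F_2)$ of countable fields such that $F_1\cap F_2=k$ and both extensions $F_0/F_i$ are regular. Then $F_0/k$ is regular, and $\Fcal_{\bar k}$ is a triple over $\bar k$. A triple over $\bar k$ is {\em admissible} if
\begin{itemize}
\item[(A1)] no nontrivial finite quotient of $\Gal_{F_0}$ factors through both $\Gal_{F_1}$ and $\Gal_{F_2}$;
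\item[(A2)] the map $\rho^2:\Br(F_1)\times\Br(F_2)\to\Br(F_0)$ is injective.
\end{itemize}
In the real case, $\Fcal$ is admissible if $\Fcal_{\bar k}$ is.
\end{defn}

For an admissible triple over $\bar k$, the maps $\rho^1$ and $\rho^2$ with coefficients $\Zbb/\ell$ are injective for every prime $\ell$.

Let $\Vect(\Fcal)$ be the category of pairs of finite-dimensional $F_i$-vector spaces $V_i$ ($i=1,2$) equipped with an isomorphism $V_1\otimes F_0\cong V_2\otimes F_0$. It is a rigid abelian tensor category whose unit has endomorphism ring $k$, and $V\mapsto V_i$ is a fibre functor over $F_i$. It is therefore Tannakian over $k$ \cite{Del90}. Its objects of rank one are classified by $\Pic(\Fcal):=F_0^\times/F_1^\times F_2^\times$.

A {\em $G$-torsor $P$ over $\Fcal$} is a pair of $G$-torsors $P_i$ over $F_i$, together with an identification of their base changes to $F_0$. We denote this common base change by $P_0$. Twisting by $P$ gives a tensor functor $\Rep(G)\to\Vect(\Fcal)$.

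\begin{prop}\label{prop:tower}
Let $\Fcal$ be an admissible triple over $k$. In the real case, assume that $(-1,-1)$ is not split over $F_1$. There exist good $k$-groups $G^{(m)}$ and $G^{(m)}$-torsors $P^{(m)}$ over $\Fcal$, for $m\ge1$, with surjections $G^{(m+1)}\to G^{(m)}$ and equivariant maps $P^{(m+1)}\to P^{(m)}$, such that:
\begin{itemize}
\item[\rm(T1)] every object of $\Vect(\Fcal)$ is the twist by $P^{(m)}$ of a representation of $G^{(m)}$, for some $m$.
\end{itemize}
Moreover, the following hold after extending scalars from $k$ to $\bar k$.
\begin{itemize}
\item[\rm(T2)] Proper closed subsets of $P_1^{(m)}$ and $P_2^{(m)}$ with the same preimage in $P_0^{(m)}$ are empty. Regular functions on $P_1^{(m)}$ and $P_2^{(m)}$ that agree on $P_0^{(m)}$ lie in $\bar k$.
\item[\rm(T3)] Sending $\chi$ to the quotient of a $\chi$-unit on $P_2^{(m)}$ by a $\chi$-unit on $P_1^{(m)}$ defines a $\Gal_k$-equivariant isomorphism $\varinjlim_m\hat G^{(m)}\cong\Pic(\Fcal_{\bar k})$.
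\end{itemize}
\end{prop}
\begin{proof}
For an object $V$, let $\langle V\rangle$ be the full subcategory of subquotients of sums of tensor products of copies of $V$ and its dual. In Steps 1--3, we assume $k=\bar k$. Then $\langle V\rangle$ has a fibre functor over $k$ \cite[6.20]{Del90}. Hence $\langle V\rangle\simeq\Rep(G)$ for a linear algebraic group $G=G_V$. Comparing this fibre functor with those over $F_1$ and $F_2$ gives a $G$-torsor $P$ over $\Fcal$, and the inclusion $\Rep(G)\to\Vect(\Fcal)$ is the twist by $P$ \cite[Theorems 2.11 and 3.2]{DM82}. This functor is fully faithful, its image is stable under subobjects, and it takes the algebra $k[G]$ to the pair $(\Ocal(P_1),\Ocal(P_2))$.

{\em Step 1: $P$ satisfies {\rm(T2)}.} The assertion on functions follows from full faithfulness and $k[G]^G=k$. Suppose that two closed subsets have the same preimage. Their radical ideals agree over $F_0$, as the characteristic is zero. Intersecting them with the twists of the finite-dimensional subrepresentations of $k[G]$, we see that they come from an ideal of $k[G]$ stable under translations. Such an ideal is $0$ or $k[G]$.

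{\em Step 2: $G$ is connected.} By (A1), the torsors $P_i/G^\circ$ under the finite group $G/G^\circ$ are trivial. So the connected components of each $P_i$ are geometrically connected. The components of $P_1$ and $P_2$ lying under a given component of $P_0$ then have the same preimage. Step 1 forces $G=G^\circ$.

{\em Step 3: there is $W$ with $V\in\langle W\rangle$ such that $G_W$ is good and $G_W\to G_V$ has central kernel.} Write $G^{\rm red}=(G^{\rm sc}\times S)/\mu$, where $G^{\rm sc}$ is simply connected, $S$ is a torus, and $\mu$ is finite and central. Embed $\mu$ into some $\Gm^s$, and pull back to $G$ the extension $(G^{\rm sc}\times S\times\Gm^s)/\mu$ of $G^{\rm red}$. We get a central extension
\[
1\to\Gm^s\to H\to G\to1
\]
with $H$ good. The obstructions in $\Br(F_i)^s$ to lifting $P_i$ to $H$ agree over $F_0$, so they vanish by (A2). Any two lifts of $P_0$ are isomorphic as lifts, by Hilbert's Theorem 90. Hence $P$ lifts to an $H$-torsor over $\Fcal$.

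Let $W$ be the twist of a faithful representation of $H$ by this torsor. Then $V\in\langle W\rangle$, and $G_W$ is a closed subgroup of $H$ mapping onto $G$ \cite[Proposition 2.21]{DM82}. It is connected by Step 2. Since $H=G_W\cdot\Gm^s$, it has the same derived group as $H$. So it is good.

{\em Step 4: the tower when $k=\bar k$.} There are countably many isomorphism classes of objects. By Step 3, $\Vect(\Fcal)$ is the increasing union of subcategories $\langle V^{(m)}\rangle$ with good groups. A fibre functor over $k$ on each of them is unique up to isomorphism, so we can choose these functors compatibly. This gives the tower, with surjective transition maps by \cite[Proposition 2.21]{DM82}. Property (T1) is clear, (T2) is Step 1, and (T3) is the classification of the objects of rank one.

{\em Step 5: the real case.} An object of $\Vect(\Fcal_{\bar k})$ is an object of $\Vect(\Fcal)$ with an action of $\bar k$. It follows that $\langle V_{\bar k}\rangle$ is the scalar extension of $\langle V\rangle$, for any $V\in\Vect(\Fcal)$.

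Apply Step 3 to $V_{\bar k}$ to get $W$, and let $W_0$ be $W$ viewed as an object of $\Vect(\Fcal)$. Then $(W_0)_{\bar k}=W\oplus{}^\sigma W$. The group of this object is a subgroup of $G_W\times_{G_{V_{\bar k}}}G_{{}^\sigma W}$, hence a central extension of $G_W$. It is connected by Step 2. Its semisimple part is a central cover of the simply connected group $G_W^{\rm ss}$, so it is good. Using the objects $V\oplus W_0$, we again write $\Vect(\Fcal)$ as an increasing union of subcategories $\langle V^{(m)}\rangle$ whose geometric groups are good.

The gerbe of fibre functors of $\langle V^{(m)}\rangle$ has an $F_1$-point, hence a $k$-point by Lemma \ref{lemm:realgerbe}. It has finitely many $k$-points up to isomorphism, because $\Hr^1(k,G)$ is finite for all linear $G$ \cite[III, \S4.3]{Ser94}. An inverse limit of nonempty finite sets is nonempty, so we can again choose compatible fibre functors over $k$. The resulting tower satisfies (T1), and its scalar extension is a tower as in Step 4.
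\end{proof}

\subsection{Passing to function fields}

Keep the hypotheses and the tower of Proposition \ref{prop:tower}. Define
\[
F_i':=\bigcup_mF_i(P_i^{(m)})\quad(i=0,1,2),\qquad\Fcal':=(F_1'\subseteq F_0'\supseteq F_2').
\]
For $i=1,2$, we have
\begin{equation}\label{eq:basechange}
F_0'=\Frac(F_i'\otimes_{F_i}F_0).
\end{equation}
Hence $F_0'/F_i'$ is regular, and it is purely transcendental if $F_0/F_i$ is. We write $\rho'^n$ for the maps $\rho^n$ of $\Fcal'$. The next lemma is the key to the construction.

\begin{lemm}\label{lemm:key}
Let $k=\bar k$ and $n\ge1$, and take coefficients in $\Zbb/\ell$. Assume either that $n\le2$, or that $\ell\ge7$ and both extensions $F_0/F_i$ are purely transcendental. Assume also that $\rho^q$ is injective for $1\le q\le n$. Then $\rho'^n$ is injective. If $n\ge2$, the map $\Coker\rho^n\to\Coker\rho'^n$ is injective too.
\end{lemm}
\begin{proof}
Let $\alpha\in h^n(F_0)$, with $\alpha=0$ if $n=1$. Suppose that $\beta_1-\beta_2=\alpha$ in $h^n(F_0')$, with $\beta_i\in h^n(F_i')$. It suffices to show that the $\beta_i$ come from classes $b_i\in h^n(F_i)$ with $b_1-b_2=\alpha$ in $h^n(F_0)$. The $\beta_i$ and their relation are defined over the function fields of some $P=P^{(m)}$. Put $G:=G^{(m)}$.

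{\em The classes $\beta_i$ are unramified.} Let $Z_i\subset P_i$ be the union of the prime divisors along which $\beta_i$ has a nonzero residue. A prime divisor of $P_0$ either dominates $P_i$, or is the base change $Z_{F_0}$ of a prime divisor $Z$ of $P_i$, since $F_0/F_i$ is regular. In the first case, $\beta_i$ has no residue along it. In the second, its residue is the image of the residue along $Z$ under
\[
h^{n-1}(F_i(Z))\to h^{n-1}(F_0(Z)).
\]
This map is injective, because the field extension is regular if $n\le2$, and purely transcendental otherwise. So the preimage of $Z_i$ is the ramification locus of $\beta_i$ on $P_0$. As $\alpha$ is unramified, $Z_1$ and $Z_2$ have the same preimage. By (T2), they are empty.

Choose a basis $(\chi_j)$ of $\hat G$ and $\chi_j$-units $u_{i,j}$ on $P_i$, so that $u_{2,j}=g_ju_{1,j}$ with $g_j\in F_0^\times$. By Lemma \ref{lemm:unramified}, $\beta_i$ has components
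\[
b_{i,d}\in h^{n-d}(F_i)\otimes{\textstyle\bigwedge^d}(\hat G/\ell)\qquad(0\le d\le n).
\]
The same lemma over $F_0$ allows us to compare components in the relation $\beta_1-\beta_2=\alpha$, after substituting $(u_{2,j})=(u_{1,j})+(g_j)$.

{\em The components with $d=n$.} These give $b_{1,n}=b_{2,n}=:\omega\in\bigwedge^n(\hat G/\ell)$. For any vector space $M$, consider the injective linear map
\[
\Delta:{\textstyle\bigwedge^n}M\to M\otimes{\textstyle\bigwedge^{n-1}}M,\qquad x_1\wedge\dots\wedge x_n\mapsto\sum_j(-1)^{j-1}x_j\otimes x_1\wedge\cdots\widehat{x_j}\cdots\wedge x_n.
\]
Let $g:\hat G/\ell\to h^1(F_0)$ take $\chi_j$ to $(g_j)$. The class $\alpha$ has no component with $d=n-1$, so
\[
b_{1,n-1}-b_{2,n-1}=(g\otimes1)\Delta(\omega)\quad\text{in }h^1(F_0)\otimes{\textstyle\bigwedge^{n-1}}(\hat G/\ell).
\]
The quotient of $h^1(F_0)$ by $h^1(F_1)+h^1(F_2)$ is $\Pic(\Fcal)/\ell$, and $g$ induces the map $\iota:\hat G/\ell\to\Pic(\Fcal)/\ell$ of (T3). Hence $(\iota\otimes1)\Delta(\omega)=0$. Applying $1\otimes\bigwedge^{n-1}\iota$ and using the injectivity of $\Delta$, we see that $\omega$ maps to zero in $\bigwedge^n(\Pic(\Fcal)/\ell)$. By (T3), it maps to zero in $\bigwedge^n(\hat G^{(m')}/\ell)$ for some $m'\ge m$.

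A $\chi$-unit pulls back to a $\chi$-unit, so the component with $d=n$ of $\beta_i$ at level $m'$ is the image of $\omega$. After increasing $m$, we may thus assume $\omega=0$.

{\em The other components.} Suppose that $(b_{1,d},b_{2,d})\ne0$ for some $d\ge1$, and take the largest such $d$. Then $d\le n-1$, and $b_{1,d}$ and $b_{2,d}$ agree over $F_0$. This contradicts the injectivity of $\rho^{n-d}$. So $\beta_i=b_{i,0}\in h^n(F_i)$, and the components with $d=0$ give $b_{1,0}-b_{2,0}=\alpha$.
\end{proof}

\begin{lemm}\label{lemm:step}
The system $\Fcal'$ is an admissible triple over $k$. Every $g\in\GL_n(F_0)$ can be written $g_2^{-1}g_1$ with $g_i\in\GL_n(F_i')$.
\end{lemm}
\begin{proof}
The generic points of $P_1^{(m)}$ and $P_2^{(m)}$ are points over $F_1'$ and $F_2'$ that coincide over $F_0'$. They trivialize $P^{(m)}$ over $\Fcal'$. By (T1), the object $(F_1^n,F_2^n,g)$ becomes trivial over $\Fcal'$, which gives the factorization.

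For the first assertion, we may assume $k=\bar k$. An element of $F_1'\cap F_2'$ gives rational functions on some $P_1^{(m)}$ and $P_2^{(m)}$ whose polar loci have the same preimage. By (T2), they are regular, and then lie in $k$. So $\Fcal'$ is a triple. By Lemma \ref{lemm:key}, the maps $\rho'^1$ and $\rho'^2$ with coefficients $\Zbb/\ell$ are injective for all $\ell$. The latter gives (A2).

Let $H$ be a finite quotient of $\Gal_{F_0'}$ factoring through both $\Gal_{F_i'}$. For some $P=P^{(m)}$, it comes from $H$-Galois extensions of $F_1(P_1)$ and $F_2(P_2)$ that induce the same field extension of $F_0(P_0)$. Normalization commutes with the base changes $F_0/F_i$. So the branch loci in $P_1$ and $P_2$ have the same preimage, and are empty by (T2). We get a surjection $\pi_1(P_0)\to H$ that factors through $\pi_1(P_1)$ and $\pi_1(P_2)$.

The geometric fundamental groups of $P_0$, $P_1$ and $P_2$ are all identified with that of the connected group $G^{(m)}$, which is abelian. Let $H'\subseteq H$ be their common image. Then $H/H'$ is a quotient of $\Gal_{F_0}$ that factors through both $\Gal_{F_i}$, so it is trivial by (A1). Hence $H$ is abelian. As $\rho'^1$ is injective for all $\ell$, we get $H=1$.
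\end{proof}

Call a regular extension $L'/L$ {\em Brauer-injective} if $\Br(K)\to\Br(\Frac(K\otimes_LL'))$ is injective for every field extension $K/L$. This property is stable under base change, towers and increasing unions. It holds for the function field of a torsor $X$ under a simply connected semisimple group, by the Hochschild--Serre spectral sequence, since $X_{\bar K}$ has only constant units and trivial Picard group.

\begin{lemm}\label{lemm:real}
In the real case, assume that $F_0/F_2$ is Brauer-injective. Then $F_0'/F_2'$ is Brauer-injective, and $(-1,-1)$ is not split over $F_1'$.
\end{lemm}
\begin{proof}
The first claim follows from \eqref{eq:basechange}. Put $E_i:=\bar k\otimes_kF_i$ and $N(f):=f\cdot{}^\sigma f$. Let $\bar P_i$ be the base change of $P_i^{(m)}$ to $E_i$. Suppose that $(-1,-1)$ splits over $F_1'$. For $m$ large, there is then a rational function $f_1$ on $\bar P_1$ with $N(f_1)=-1$.

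The divisors on $\bar P_1$ form a permutation module, so $\operatorname{div}(f_1)=Z-{}^\sigma Z$ for some divisor $Z$. Since $\Pic\bar P_1=0$, we have $Z=\operatorname{div}(v)$ for some $v$. Replacing $f_1$ by $f_1\cdot{}^\sigma v/v$, we may assume that $f_1$ is a $\chi$-unit. Then $\chi+{}^\sigma\chi=0$.

Let $f_2$ be a $\chi$-unit on $\bar P_2$. Then $N(f_2)\in F_2^\times$, and $g:=f_2/f_1\in E_0^\times$ has norm $-N(f_2)$. So the algebra $(-1,-N(f_2))$ splits over $F_0$, hence over $F_2$. After multiplying $f_2$ by an element of $E_2^\times$, we may therefore assume $N(g)=1$. By Hilbert's Theorem 90, $g=w/{}^\sigma w$ with $w\in E_0^\times$.

By (T3), after increasing $m$, we have $\chi=\psi-{}^\sigma\psi$ for some $\psi\in\hat G^{(m)}$. If $u$ is a $\psi$-unit on $\bar P_1$, then $f_1\cdot{}^\sigma u/u$ lies in $E_1^\times$ and has norm $-1$. This contradicts the assumption that $(-1,-1)$ is not split over $F_1$.
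\end{proof}

\subsection{The three examples}

Let $\Fcal$ be an admissible triple over $k$. In the real case, assume that $(-1,-1)$ is not split over $F_1$ and that $F_0/F_2$ is Brauer-injective. By Lemmas \ref{lemm:step} and \ref{lemm:real}, the construction $\Fcal\mapsto\Fcal'$ can be iterated. Let $\Fcal^\infty$ be the union of $\Fcal\subseteq\Fcal'\subseteq\Fcal''\subseteq\cdots$. Its limit is $k$, and each invertible matrix over $F_0^\infty$ factors one stage after it appears. Thus {\em $\Fcal^\infty$ is a patching system with limit $k$}.

We have two ways to produce admissible triples.
\begin{itemize}
\item[(a)] If $F_1$ and $F_2$ are countable regular extensions of $k$, then $F_0:=\Frac(F_1\otimes_kF_2)$ gives an admissible triple. To check this, assume $k=\bar k$. The map $\Gal_{F_0}\to\Gal_{F_1}\times\Gal_{F_2}$ is surjective because $\bar F_1\otimes_k\bar F_2$ is a domain, whence (A1). Brauer classes $\beta_1,\beta_2$ that agree over $F_0$ are defined on smooth models $X_1,X_2$ of finitely generated subfields, and agree on a dense open subset of $X_1\times X_2$. Restricting to $X_1\times\{x\}$ for a general $x\in X_2(k)$ gives $\beta_1=0$. Likewise $\beta_2=0$, whence (A2).
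\item[(b)] An admissible triple stays admissible when $F_0$ is replaced by a countable Brauer-injective extension. This is immediate from the definitions.
\end{itemize}

For a symbol algebra $(a,b)$ of degree $\ell$ and a scalar $c\ne0$, let $X_\ell(a,b,c)$ be the variety of its elements of reduced norm $c$. This is a torsor under $\SL_1$ of the algebra, so its function field is Brauer-injective. The class $(a)\cup(b)\cup(c)$ vanishes over that field. Indeed, a reduced norm is a product of norms from splitting fields, and the projection formula applies.

Finally, for $L\supseteq\Qbar$ and $n\ge2$, the group $h^n(L)$ is the $\ell$-torsion of $\Hr^n(L,\Gm)$. This is because $\Hr^{n-1}(L,\Gm)$ is divisible: it is zero for $n=2$, and isomorphic to $K^M_{n-1}(L)\otimes\mathbb Q/\Zbb$ for $n\ge3$.

\begin{proof}[Proof of Theorem \ref{thm:counter}]
1. Let $k=\Qbar$, $F_1=k(x_1,x_2,\dots)$, $F_2=k(y)$ and $F_0=F_1(y)$. This triple is admissible by (a), and both extensions $F_0/F_i$ are purely transcendental. Take coefficients in $\Zbb/\ell$. For $n\ge2$, we have $h^n(F_2)=0$, so $\rho^n$ is injective. The class
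\[
\alpha_n:=(x_1)\cup\dots\cup(x_{n-1})\cup(y)
\]
has a nonzero residue at $y=0$, so it is not in the image of $\rho^n$.

Suppose that $n=2$ or $\ell\ge7$. Applying Lemma \ref{lemm:key} at each stage and in each degree up to $n$, we find that over $\Fcal^\infty$ the map $\rho^n$ is still injective, and that $\alpha_n$ is still not in its image.

Suppose that $\alpha_n=\rho^n(\beta)$ over $\Fcal^\infty$ with coefficients in $\Gm$. We may take $\beta$ to be $\ell$-primary. The map $\rho^n$ is injective on $\ell$-torsion, hence on $\ell$-primary torsion, so $\ell\beta=0$. Then $\beta$ has coefficients in $\Zbb/\ell$, a contradiction. This proves the assertion for $\Gm$. It also proves the one for $\mu_m$, on taking $\ell\mid m$, since $\Hr^2(-,\mu_m)$ is the $m$-torsion of the Brauer group.

2. Let $k=\Qbar$, $F_1=k(a_1,a_2,\dots)$ and $F_2=k$. Let $F_0$ be the union of the function fields over $F_1$ of the finite products of the varieties $X_\ell(a_1,a_2,a_3)$, for distinct primes $\ell\ge7$. This triple is admissible by (a) and (b). For $n\ge3$ and $\ell\ge7$, the class $(a_1)\cup\dots\cup(a_n)\in h^n(F_1)$ is nonzero, and it vanishes over $F_0$. By Lemma \ref{lemm:unramified}, it stays nonzero over $F_1^\infty$. Paired with $0\in h^n(F_2^\infty)$, it gives a nonzero element of $\Ker\rho^n$ for $\Fcal^\infty$, with coefficients in $\mu_\ell$ or in $\Gm$.

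3. Let $k=\Qbar\cap\mathbb R$ and $X:=X_2(-1,-1,-1)$, the affine quadric $x_1^2+x_2^2+x_3^2+x_4^2=-1$. Let $F_1$ and $F_2$ be the two copies of $k(X)$ in $K:=k(X\times X)$. The extensions $F_1/k$ and $K/F_2$ are Brauer-injective. In particular, $(-1,-1)$ is not split over $F_1$.

Let $\varepsilon:=(-1)$, so that $\varepsilon^n$ generates $\Hr^n(k,\mu_2)=\Zbb/2$. The class $\varepsilon^3$ vanishes over $F_1$ and $F_2$. By \eqref{eq:formal} for the triple $(F_1\subseteq K\supseteq F_2)$, we thus have $c^4(\varepsilon^4)=\partial\theta$ for some $\theta\in\Hr^3(K,\mu_2)$. Write $\theta$ as a sum of symbols $(a_j)\cup(b_j)\cup(c_j)$, and let $F_0$ be the function field over $K$ of $\prod_jX_2(a_j,b_j,c_j)$.

The triple $\Fcal=(F_1\subseteq F_0\supseteq F_2)$ is admissible by (a) and (b), and $F_0/F_2$ is Brauer-injective. So $\Fcal^\infty$ is defined, and it has $\varepsilon^n\in\Sha^n(k,\mu_2)$ for all $n\ge3$. Since $\theta|_{F_0}=0$, we have $c^4(\varepsilon^4)=0$ for $\Fcal$, hence for $\Fcal^\infty$. Cup product with $\varepsilon$ is the connecting map of $1\to\mu_2\to\R_{\bar k/k}\mu_2\to\mu_2\to1$, and the comparison maps commute with connecting maps. Hence $c^n(\varepsilon^n)=0$ for all $n\ge4$.
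\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Crossed modules and nonabelian second cohomology}

The injectivity statement in Theorem \ref{thm:general} is what is needed to patch gerbes. For crossed modules with smooth kernel, the first part of the next theorem adds three terms to \cite[Theorem 2.2.1]{Lin25}. The second part removes two hypotheses from \cite[Corollary 4.1.1]{Lin25}, namely that the center be of multiplicative type and that $\Hr^2(F,L)$ be nonempty. Haase \cite{Haa17} obtained results of this kind over semiglobal fields, for the crossed modules $[G\to\operatorname{Aut}(G)]$ and with restrictions in positive residue characteristic.

\begin{thm}\label{thm:nonabelian}
Let $\Fcal$ be a patching system with limit $F$.
\begin{enumerate}
\item Let $\Cscr=[G\to H]$ be a crossed module of linear algebraic $F$-groups with smooth kernel. There is an exact sequence of pointed sets
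\begin{align*}
1&\to\Hbb^{-1}(F,\Cscr)\to\Hbb^{-1}(F_\Vscr,\Cscr)\to\Hbb^{-1}(F_\Escr,\Cscr)\\
&\to\Hbb^{0}(F,\Cscr)\to\Hbb^{0}(F_\Vscr,\Cscr)\to\Hbb^{0}(F_\Escr,\Cscr)\\
&\to\Hbb^{1}(F,\Cscr)\to\Hbb^{1}(F_\Vscr,\Cscr)\rightrightarrows\Hbb^{1}(F_\Escr,\Cscr).
\end{align*}
\item Let $L$ be an $F$-band whose center is a linear algebraic group. Then every element of the equalizer of $\Hr^2(F_\Vscr,L)\rightrightarrows\Hr^2(F_\Escr,L)$ comes from $\Hr^2(F,L)$.
\end{enumerate}
\end{thm}
\begin{proof}
For a sheaf of spaces $\mathfrak X$ on the big \'etale site of $F$, let $\mathfrak X(\Fcal)$ be the homotopy equalizer of $\mathfrak X(F_\Vscr)\rightrightarrows\mathfrak X(F_\Escr)$. Say that $\mathfrak X$ {\em patches} if $\mathfrak X(F)\to\mathfrak X(\Fcal)$ is an equivalence. Both sides commute with homotopy fibre products.

Let $A$ be a commutative linear algebraic $F$-group. For the Eilenberg--MacLane sheaf $K(A,3)$, the above map is a map of infinite loop spaces that induces $c^{3-j}$ on $\pi_j$. By Theorem \ref{thm:general}, it is an equivalence onto a union of components, so it induces equivalences on path spaces. Any $2$-gerbe banded by $A$ is the sheaf of paths between two sections of $K(A,3)$ \cite[\S7.2.2]{Lur09}. Hence any such $2$-gerbe patches.

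Gerbes with band $L$ exist locally and are locally equivalent, and their self-equivalences are the torsors under the center of $L$ \cite[IV, \S2.3]{Gir71}. So they form a $2$-gerbe banded by that center. It patches, and taking $\pi_0$ gives 2.

For 1, let $A$ and $Q$ be the kernel and cokernel of $G\to H$. Let $B\Cscr$ be the classifying sheaf of $\Cscr$, so that $\pi_j(B\Cscr(R))=\Hbb^{1-j}(R,\Cscr)$ \cite{Bre90}. Since $A$ is smooth, the homotopy sheaves of $B\Cscr$ are $\pi_1=Q$ and $\pi_2=A$. The sheaf $BQ$ patches \cite[Theorem 2.3]{HHK15}. The fibre of $B\Cscr\to BQ$ over a $Q$-torsor on $F$ is a $2$-gerbe banded by the corresponding twist of $A$, so it patches too. Therefore $B\Cscr$ patches. The desired sequence is the homotopy sequence of the equalizer $B\Cscr(\Fcal)$.
\end{proof}

\subsection{A local--global principle with respect to patches}

When $m$ is prime to the residue characteristic, the following is proved in \cite[\S3.1]{HHK14}. Theorem \ref{thm:semiglobal} lets the same argument run in general. Sakagaito \cite{Sak20} obtained related principles in mixed characteristic by other means.

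\begin{coro}
In the setting of Section \ref{sec:semiglobal}, one has $\Sha^n(F,\mu_m^{\otimes(n-1)})=0$ for all $n\ge2$ and all $m$ invertible in $F$.
\end{coro}
\begin{proof}
The group $\Hr^{n-1}(F_\wp,\mu_m^{\otimes(n-1)})$ is generated by symbols, and the $m$-th powers form an open subgroup of $F_\wp^\times$. By weak approximation in the fields $F_P$, the map $\rho^{n-1}$ is surjective. We conclude by Theorem \ref{thm:semiglobal}.
\end{proof}

\end{document}
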